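\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,times,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lmm}{Lemma}
\newtheorem{pro}{Proposition}
\theoremstyle{remark}\newtheorem{Rem}{Remark}

\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\en}{{\rm end}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cO}{{\mathcal O}}

\title{Asymptotic Normality for the Size of Graph Tries\\ built from Labelings of Acyclic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graph tries, introduced by Jacquet, store edge labelings of a rooted acyclic graph in the way that classical tries store words. Fuchs and Yu proved that their size is asymptotically normal when the graph is an $M$-ary tree and asked about general acyclic graphs. We prove a central limit theorem, with a polynomial rate of convergence, for all graded graphs which satisfy a branching condition and a second moment condition. For self-similar graded graphs, such as grids, the theorem holds whenever the variance is finite, and we determine exactly when this is the case. Two counterexamples show that for arbitrary acyclic graphs a finite variance is not enough.
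\end{abstract}

\section{Introduction}

A {\it trie} stores a set of words by means of their common prefixes: its internal nodes are the words which are a prefix of at least two keys. The number of these nodes, called the {\it size}, measures the memory needed. For keys with independent and identically distributed letters, Jacquet and R\'egnier \cite{JaRe} showed that the size is asymptotically normal; see \cite{NeRu,Jan} for other proofs and generalizations.

The {\it graph tries} (or G-tries) of Jacquet \cite{Ja} arise when words are replaced by labelings of a graph. Let $G$ be a directed acyclic graph with finite outdegrees and a root from which every vertex can be reached. Multiple edges are allowed. Paths are finite, directed and possibly empty, and they start at the root unless stated otherwise. A {\it key} assigns to every edge a letter from an alphabet ${\mathcal A}$ of size $A\geq2$. A {\it cell} is a pair $c=(\pi,w)$ of a path $\pi$ and a word $w$ of the same length, and we identify it with the set of keys which spell $w$ along $\pi$. The nodes of the G-trie are the cells containing at least two of the given keys.

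We use the standard random model. The keys $L_1,\ldots,L_n$ are independent, and their letters are independent and equal to $\alpha$ with probability $p_\alpha>0$. We speak of the {\it uniform case} if all $p_\alpha$ equal $1/A$, and we set $q:=\sum_\alpha p_\alpha^2$. With $N_c$ the number of keys in $c$, the size is
\[
S_n=S_n(G):=\sum_c\one\{N_c\geq2\}.
\]

If $G$ is the $M$-ary tree with $M\geq 2$, the mean of $S_n$ is finite if and only if $Mq<1$. It then has order $n^\rho$, where $M\sum_\alpha p_\alpha^\rho=1$, and the variance has order $n^\rho$ in the uniform case and $n^{2\rho-1}$ otherwise \cite{Ja,FuYu}. Jacquet conjectured a central limit theorem in this setting, and Fuchs and Yu \cite{FuYu} proved it by the method of moments. They closed their paper by asking about a general acyclic graph. There, the mean was studied in \cite{Ja}, and Jacquet and Magner \cite{JaMa} found the variance in the uniform case for a class of regular graphs which includes grids. We know of no limit law beyond $M$-ary trees.

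To state our results, let $G_v$ be the graph, rooted at $v$, formed by all paths starting at $v$. We consider three conditions.
\begin{itemize}
\item[(C1)] $G$ is {\it graded}: all paths from the root to a vertex $v$ have the same length $|v|$.
\item[(C2)] There is a $b$ such that at least two paths of length $b$ start at every vertex.
\item[(C3)] $\sup_v\E\,S_2(G_v)^2<\infty$.
\end{itemize}
Note that (C3) involves only two keys. For a non-constant random variable $X$ with finite variance, set
\[
\Delta(X):=\sup_{x\in{\mathbb R}}\left|\Prob\left(\frac{X-\E X}{\sqrt{\Var(X)}}\leq x\right)-\Phi(x)\right|,
\]
where $\Phi$ is the standard normal distribution function. Our main result is the following.

\begin{thm}\label{main}
If {\rm(C1)--(C3)} hold, then there is a $\delta>0$ such that
\[
\Delta(S_n)=\cO(n^{-\delta}).
\]
In the uniform case, {\rm(C2)} can be replaced by the assumption that every vertex has an outgoing edge.
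\end{thm}

Call $G$ {\it self-similar} if every $G_v$ is isomorphic to $G$. Examples are the $M$-ary tree and the grid ${\mathbb N}^M$ with edges directed away from the origin. For such graphs, Theorem~\ref{main} covers the whole range in which the size can be standardized. Define
\[
I(q):=\sum_{\pi,\pi'}q^{|\pi\cup\pi'|},
\]
where the sum runs over ordered pairs of non-empty paths which end at the same vertex and have no common interior vertex, and $|\pi\cup\pi'|$ counts edges.

\begin{cor}\label{self-sim}
Let $G$ be graded and self-similar with outdegree $M\geq2$. If $I(q)<1$, then $\Delta(S_n)=\cO(n^{-\delta})$ for some $\delta>0$. If $I(q)\geq1$, then $\E S_n^2=\infty$ for all $n\geq2$.
\end{cor}

For the $M$-ary tree, $I(q)=Mq$, so we obtain the theorem of Fuchs and Yu together with a rate. (Their statement also includes $M=1$, which is the classical result of \cite{JaRe}.) For the grid ${\mathbb N}^2$, the condition $I(q)<1$ becomes
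\begin{equation}\label{grid}
4q^4-8q^3+8q^2<1,\qquad\text{i.e.,}\qquad q<q_*\approx0.4354.
\end{equation}
The method of moments is not available for this graph. Indeed, two keys agree on the first $j$ unit squares along the diagonal with probability $q^{4j}$, and then $S_n\geq2^j$. Hence $\E S_n^s=\infty$ as soon as $2^sq^4>1$.

One might expect a finite variance to imply asymptotic normality for every acyclic graph. Our second theorem shows that this is false: (C3) cannot be required at the root only, and (C1) cannot be dropped.

\begin{thm}\label{counter}
In each of the following settings, there is an example in which $\Var(S_n)<\infty$ for all $n$ but $\Delta(S_n)$ does not tend to $0$.
\begin{itemize}
\item[(i)] $G$ is graded, all outdegrees equal $3$, and the letters are uniform with $A=4$.
\item[(ii)] $G$ satisfies {\rm(C2)} and {\rm(C3)}, and $A=2$.
\end{itemize}
\end{thm}

We now describe the proof and the plan of the paper. Since paths may merge, the subtrees of a G-trie are dependent even when the numbers of keys in them are given, and the recurrence used in \cite{FuYu} is lost. Instead, we regard $S_n$ as a function of $n$ independent keys and use its Hoeffding decomposition, which is prepared in Section~\ref{pre}. In the uniform case, the linear part of this decomposition vanishes, and in Section~\ref{unif} we reveal the keys one at a time and apply a martingale limit theorem. In the non-uniform case, treated in Section~\ref{non-unif}, the linear part dominates. The difficulty is then to verify Lyapunov's condition when only second moments are assumed. We do this with a hypercontractive inequality (Proposition~\ref{hyper}), which is the main new ingredient. Corollary~\ref{self-sim} and Theorem~\ref{counter} are proved in Section~\ref{ex}, and Section~\ref{con} lists what remains open.

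\section{Preliminaries}\label{pre}

This section collects the tools common to both cases. Throughout, $p_-$ and $p_+$ are the smallest and largest of the $p_\alpha$, and $p_c$ is the probability of the cell $c$. For a path $\pi$ starting anywhere, $\en(\pi)$ is its last vertex and $p_\pi=p_\pi(L):=\prod_{e\in\pi}p_{L(e)}$, with $L=L_1$ if no key is named. We write $\|\cdot\|_s$ for the $L^s$-norm. The symbols $\lesssim$, $\gtrsim$, $\asymp$ and $\cO$ hide positive constants which do not depend on $n$ or on the vertex considered. In all asymptotic estimates $n$ is large, and $\sigma_n^2:=\Var(S_n)$.

\paragraph{Open Paths.} Call an edge {\it open} if $L_1$ and $L_2$ give it the same letter, and call a path open if all its edges are. Edges are open independently with probability $q$. Let $Z_k^v$ be the number of open paths of length $k$ starting at $v$, so that
\[
T^v:=\sum_{k\geq0}Z_k^v=S_2(G_v).
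\]
We omit the superscript if $v$ is the root. Every node of the G-trie is shared by some pair of keys, so $S_n$ lies between $S_2$ and a sum of $\binom n2$ copies of $S_2$. Thus, for $n\geq 2$, we have $\E S_n^2<\infty$ if and only if $\E S_2^2<\infty$.

Let $G$ be graded. The {\it level} of an edge is $|v|$, where $v$ is its head. All edges of $G_v$ have level greater than $|v|$. Suppose that $a_\pi\geq0$, for $|\pi|=k$, depend only on the letters at levels at most $k$, and that $Y^v$ depends only on the letters in $G_v$. Conditioning on the first $k$ levels and using the triangle inequality gives
\begin{equation}\label{split}
\Big\|\sum_{|\pi|=k}a_\pi Y^{\en(\pi)}\Big\|_2\leq\Big\|\sum_{|\pi|=k}a_\pi\Big\|_2\,\sup_v\|Y^v\|_2.
\end{equation}

Let $Z(u)$ be the number of open paths from the root to $u$, and let $W_k:=\sum_{|u|=k}\E Z(u)^2$. Now $\E Z_k^2$ is the sum of $q^{|\pi\cup\pi'|}$ over all pairs of paths of length $k$. Sorting the pairs by their last common vertex gives
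\begin{equation}\label{last}
W_k\leq\E Z_k^2\leq\sum_{t=0}^k\sum_{|u|=t}\E Z(u)^2\,\big(\E Z_{k-t}^u\big)^2.
\end{equation}

Under (C3), we set $K:=\sup_v\E(T^v)^2$ and $\theta:=(1-1/K)^{1/2}$; we have $0<\theta<1$ if $G$ has an edge. The outdegrees are then at most $\sqrt K/q$, and $M$ denotes their maximum.

\begin{lmm}\label{decay}
Assume {\rm(C1)} and {\rm(C3)}. Then, for all $v$ and $k$,
\[
\Big\|\sum_{l\geq k}Z_l^v\Big\|_2\leq\sqrt K\,\theta^k\qquad\text{and}\qquad\E Z_k^2\lesssim W_k.
\]
\end{lmm}

\begin{proof}
Let $T_k:=\sum_{l\geq k}Z_l^v$. By (\ref{split}) applied in $G_v$, we have $\E T_k^2\leq K\,\E(Z_k^v)^2$. Also, $T_k^2\geq(Z_k^v)^2+T_{k+1}^2$. Hence $\E T_{k+1}^2\leq(1-1/K)\E T_k^2$, which proves the first claim.

Next, keep in $W_k$ only the pairs of paths which meet at level $t$ and coincide afterwards. This shows that
\[
\sum_{|u|=t}\E Z(u)^2\,\E Z_{k-t}^u\leq W_k.
\]
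Since $\E Z^u_{k-t}\leq\sqrt K\theta^{k-t}$, the right-hand side of (\ref{last}) is at most $\sqrt KW_k/(1-\theta)$.
\end{proof}

\paragraph{Hoeffding Decomposition.} Let $\E_i$ denote integration over $L_i$. A square-integrable function $X$ of the keys is the orthogonal sum of the components
\[
X^J:=\prod_{i\in J}(1-\E_i)\prod_{i\notin J}\E_i\,X,\qquad J\subseteq\{1,\ldots,n\};
\]
see \cite{Ho,EfSt}. One consequence is the Efron--Stein inequality: $\Var(X)\leq\sum_i\E(X-X_i)^2$ whenever each $X_i$ is a function of the keys other than $L_i$. Set
\[
a_1(p):=(n-1)p(1-p)^{n-2},\qquad a_2(p):=(1-p)^{n-3}\big(1-(n-1)p\big).
\]
The next lemma does not need (C1).

\begin{lmm}\label{hoeff}
Assume that $\E S_2^2<\infty$ and $n\geq3$. For a set $\cC$ of cells, let $X:=\sum_{c\in\cC}\one\{N_c\geq2\}$ and
\[
h(L):=\sum_{c\in\cC}a_1(p_c)\one_c(L),\qquad h^{(2)}:=\sum_{c\in\cC}a_2(p_c)\big(\one_c(L_1)-p_c\big)\big(\one_c(L_2)-p_c\big).
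\]
Then $\Var(X)\geq n\Var(h)+\binom n2\|h^{(2)}\|_2^2$, and
\[
X-\E X=\sum_{i=1}^n\big(h(L_i)-\E h\big)+R,\qquad\text{where}\qquad\|R\|_2\lesssim n\,\Big\|\sum_{c\in\cC}e^{-np_c/4}\one_c(L_1)\one_c(L_2)\Big\|_2.
\]
\end{lmm}

\begin{proof}
Let $N_c'$ be the number of keys among $L_3,\ldots,L_n$ in $c$, and let $\chi_c:=\one\{N_c'=0\}-\one\{N_c'=1\}$. Then
\[
\one\{N_c\geq2\}=\one\{N_c'\geq2\}+\big(\one_c(L_1)+\one_c(L_2)\big)\one\{N_c'=1\}+\chi_c\one_c(L_1)\one_c(L_2).
\]
Each of these terms is at most $\one\{N_c\geq 2\}$ in absolute value, so their sums over $c$ converge in $L^2$. Since $a_1(p_c)=\Prob({\rm Bin}(n-1,p_c)=1)$ and $a_2(p_c)=\E\chi_c$, we find that $X^{\{1\}}=h(L_1)-\E h$ and $X^{\{1,2\}}=h^{(2)}$. This gives the lower bound for the variance.

The remainder is $R=\sum_{|J|\geq2}X^J$. By symmetry, and because $(1-\E_1)(1-\E_2)$ is an orthogonal projection which annihilates the first two terms above,
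\[
\|R\|_2^2\leq\binom n2\big\|(1-\E_1)(1-\E_2)X\big\|_2^2\leq\binom n2\Big\|\sum_{c\in\cC}\chi_c\one_c(L_1)\one_c(L_2)\Big\|_2^2.
\]
Now condition on $L_1,L_2$ and use the triangle inequality together with
\[
\E\chi_c^2=\Prob(N_c'\leq1)\leq(1+np_c)e^{-(n-3)p_c}\leq2e^3e^{-np_c/2}.\qedhere
\]
\end{proof}

\paragraph{Normal Approximation.} We use two classical bounds, both with absolute constants. The Berry--Esseen theorem states that for independent copies $X_1,\ldots,X_n$ of a random variable $X$,
\begin{equation}\label{BE}
\Delta(X_1+\cdots+X_n)\lesssim\frac{\|X\|_3^3}{\sqrt n\,\Var(X)^{3/2}}.
\end{equation}
The theorem of Heyde and Brown \cite{HeBr} states that for martingale differences $D_1,\ldots,D_n$ with conditional variances $V_1,\ldots,V_n$ and $s^2:=\sum_i\E D_i^2$,
\begin{equation}\label{HB}
\Delta(D_1+\cdots+D_n)\lesssim\left(\frac{\sum_i\E D_i^4+\Var\big(\sum_iV_i\big)}{s^4}\right)^{1/5}.
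\end{equation}
Finally, if $\Var(X-X')\leq\eta^2\Var(X)$ with $\eta\leq1/2$, then
\begin{equation}\label{perturb}
\Delta(X)\leq\Delta(X')+\cO(\eta^{2/3}).
\end{equation}
Indeed, the standardized versions of $X$ and $X'$ are within $2\eta$ in $L^2$. So they differ by more than $\eta^{2/3}$ with probability at most $4\eta^{2/3}$, and $\Phi$ is Lipschitz.

\section{Size: Uniform Case}\label{unif}

In this section the letters are uniform, (C1) and (C3) hold, and every vertex has an outgoing edge. Thus $q=1/A$, and a cell on a path of length $k$ has probability $A^{-k}$.

Let $d$ be the least integer with $A^d\geq2n$, let $m$ be the number of paths of length $d$, and set $z:=\|Z_d\|_2$. As $Z_d$ is an integer, its mean $mA^{-d}$ is at most $\min\{z,z^2\}$. Hence, by Lemma~\ref{decay} and with $\kappa:=\log_A(1/\theta)>0$,
\begin{equation}\label{mz}
m\lesssim nz^2,\qquad z\lesssim n^{-\kappa},\qquad m\lesssim n^{1-\kappa}.
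\end{equation}
Every path can be extended, so the conditional mean of $Z_{k+1}$ given the first $k$ levels is at least $Z_k/A$. This gives the first of the following bounds, and (\ref{split}) with Lemma~\ref{decay} gives the second:
\begin{equation}\label{near-d}
\|Z_{d-i}\|_2\leq A^iz\quad(0\leq i\leq d),\qquad\Big\|\sum_{k\geq d+i}Z_k\Big\|_2\leq\sqrt K\theta^iz\quad(i\geq0).
\end{equation}

We first determine the order of the variance. For $j\geq0$, let $\Pi_j$ be the set of paths whose length differs from $d$ by at most $j$, and let $S_{n,j}$ be the number of nodes of the G-trie whose path is in $\Pi_j$.

\begin{pro}\label{var-unif}
We have $\sigma_n\asymp nz$. Moreover, $\Var(S_n-S_{n,j})\lesssim\theta^{2j}\sigma_n^2$ uniformly in $j$.
\end{pro}

\begin{proof}
If $\cC$ consists of all cells on some set of paths, the function $h$ in Lemma~\ref{hoeff} is constant. Since $nA^{i-d}\geq A^{i-1}/2$, that lemma and (\ref{near-d}) give
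\[
\sqrt{\Var(S_n-S_{n,j})}\lesssim nz\Big(\theta^j+\sum_{i>j}A^ie^{-A^{i-1}/8}\Big)\lesssim nz\,\theta^j,
\]
and in the same way $\sigma_n\lesssim nz$. It remains to prove that $\sigma_n\gtrsim nz$.

Let $\cC$ be the set of all cells. Summing over the words on each path gives
\[
h^{(2)}=\sum_{k\geq0}a_2(A^{-k})(Z_k-\E Z_k).
\]
Let $\xi_e$ be the indicator that $e$ is open, and let ${\mathcal F}_k$ be generated by the $\xi_e$ at levels at most $k$. Summing over the edges $e$ of level $d+1$, with tail $e^-$ and head $e^+$, we have
\[
\E(h^{(2)}\mid{\mathcal F}_{d+1})-\E(h^{(2)}\mid{\mathcal F}_d)=\sum_eZ(e^-)(\xi_e-q)\sum_{i\geq0}a_2(A^{-d-1-i})\,\E Z_i^{e^+}.
\]
The inner sum is at least $1/4$, because $a_2(p)\geq1/4$ for $p\leq1/(2n)$. Given ${\mathcal F}_d$, the terms of the outer sum are independent and centered. Therefore $\|h^{(2)}\|_2^2\geq q(1-q)W_d/16\gtrsim z^2$ by Lemma~\ref{decay}, and Lemma~\ref{hoeff} completes the proof.
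\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} in the uniform case]
Let $j:=\lfloor\epsilon\log n\rfloor$ and $\Pi:=\Pi_j$, and let $Z_\Pi$ be the number of open paths in $\Pi$. Set $\mu:=\E Z_\Pi$, $\zeta:=\|Z_\Pi\|_2$ and $s^2:=\Var(S_{n,j})$. By Proposition~\ref{var-unif} and (\ref{perturb}), it suffices to show that $\Delta(S_{n,j})$ decays like a power of $n$.

We have
\[
|\Pi|\leq(2j+1)M^jm,\qquad n\mu\leq A^j|\Pi|,\qquad\zeta\leq(jA^j+\sqrt K)z.
\]
Also, $s^2\asymp n^2z^2\gtrsim nm$, so $m/s\lesssim n^{-\kappa/2}$ by (\ref{mz}). Thus we can fix $\epsilon>0$ so small that
\begin{equation}\label{small}
|\Pi|+n\mu\lesssim n^{-\kappa/4}s\qquad\text{and}\qquad n^{3/2}\zeta^2\lesssim n^{-1/4}s^2.
\end{equation}

Revealing the keys one at a time writes $S_{n,j}-\E S_{n,j}$ as the sum of the martingale differences $D_i=g_i(L_i)$, where
\[
g_i(L):=\sum_{c=(\pi,w):\ \pi\in\Pi}\gamma_{i,c}\big(\one_c(L)-p_c\big).
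\]
Here $\gamma_{i,c}\in[0,1]$ is the conditional probability, given $L_1,\ldots,L_{i-1}$, that exactly one key other than $L_i$ lies in $c$. It depends only on $i$, on $p_c$, and on how many of $L_1,\ldots,L_{i-1}$ lie in $c$. The cells on any one path contribute a number in $[-1,1]$ to $g_i$. Hence $|D_i|\leq|\Pi|$ and
\begin{equation}\label{fourth}
\sum_i\E D_i^4\leq|\Pi|^2s^2.
\end{equation}

The conditional variances are $V_i=\langle g_i,g_i\rangle$, where $\langle\cdot,\cdot\rangle$ is the inner product with respect to the law of one key $L$. Fix $l<i$. Let $\tilde g$ be defined like $g_i$, but with $L_l$ left out of the counts, so that $\tilde g$ is independent of $L_l$. Only the cells containing $L_l$ are affected. So $f:=g_i-\tilde g$ has the form
\[
f(L)=\sum_{\pi\in\Pi}t_\pi\big(\one\{L\text{ and }L_l\text{ agree on }\pi\}-A^{-|\pi|}\big),\qquad|t_\pi|\leq1,
\]
where the $t_\pi$ do not depend on $L$. For every value of $L_l$, the key $L$ agrees with it on each edge independently with probability $q$. Bounding a variance by a second moment, we get $\langle f,f\rangle\leq\zeta^2$.

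Next, let $\tilde g_\pi(L_l)$ be the average of $\tilde g$ over the keys which agree with $L_l$ on $\pi$. Since $\tilde g$ has mean zero,
\[
|\langle\tilde g,f\rangle|\leq\sum_{\pi\in\Pi}A^{-|\pi|}\,|\tilde g_\pi(L_l)|.
\]
By independence and Jensen's inequality, $\|\tilde g_\pi(L_l)\|_2\leq(\E\langle\tilde g,\tilde g\rangle)^{1/2}\leq\sqrt{\E V_i}+\zeta$. Since $\sum_{\pi\in\Pi}A^{-|\pi|}=\mu\leq\zeta$, it follows that
\[
\big\|V_i-\langle\tilde g,\tilde g\rangle\big\|_2=\big\|2\langle\tilde g,f\rangle+\langle f,f\rangle\big\|_2\leq2\mu\sqrt{\E V_i}+3\zeta^2.
\]
We apply the Efron--Stein inequality to each $V_i$ and use $\sum_i\sqrt{\E V_i}\leq\sqrt n\,s$. This gives
\begin{equation}\label{cond-var}
\Var\Big(\sum_iV_i\Big)^{1/2}\leq\sqrt n\sum_i\Big(2\mu\sqrt{\E V_i}+3\zeta^2\Big)\leq2n\mu s+3n^{3/2}\zeta^2.
\end{equation}
Inserting (\ref{small}), (\ref{fourth}) and (\ref{cond-var}) into (\ref{HB}) proves the claim.
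\end{proof}

\section{Size: Non-Uniform Case}\label{non-unif}

In this section, $p_-<p_+$ and (C1)--(C3) hold. We let $h$ and $R$ be as in Lemma~\ref{hoeff} for the set of all cells, so that $h=\sum_\pi a_1(p_\pi)$. We will bound the variance of $h$ from below, show that $R$ is negligible, and then bound the third moment of a truncation of $h$.

\paragraph{The Frontier of a Key.} Fix a key and $x>1$. Let $\Lambda(x)$ be the set of paths $\pi$ with $p_\pi\leq1/x$ all of whose proper prefixes $\pi'$ have $p_{\pi'}>1/x$. Its members satisfy $p_-/x<p_\pi\leq1/x$ and have length $\cO(1+\log x)$. Set
\[
F(x):=|\Lambda(x)|,\qquad\psi(t):=\min\{t,1\},\qquad H(x):=\sum_\pi\psi(xp_\pi),\qquad\nu:=\|F(n)\|_2.
\]
The same quantities for $G_v$ carry a superscript $v$. We have $a_1(p)\leq\psi(np)$ for all $p$, and $a_1(p)\gtrsim1$ for $p_-/n<p\leq1/n$. Hence
\begin{equation}\label{FhH}
F(n)\lesssim h\leq H(n).
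\end{equation}

\begin{lmm}\label{front}
There is a $\beta>0$ such that the following hold uniformly in $v$, $x>1$ and $y\geq1$.
\begin{itemize}
\item[(i)] For every key, $F^v(x)$ is non-decreasing in $x$ and $F^v(xy)\gtrsim y^\beta F^v(x)$. In particular, $F(n)\gtrsim n^\beta$.
\item[(ii)] $\E H^v(x)\lesssim\E F^v(x)$ and $\|H(n)\|_2\lesssim\nu\log n$.
\end{itemize}
\end{lmm}

\begin{proof}
All $G_v$ satisfy (C1)--(C3) with the same constants, so we may take $v$ to be the root.

(i) No member of $\Lambda(x)$ is a prefix of another, and each extends to a member of $\Lambda(xy)$. This gives the monotonicity. By (C2), each member has at least $2^j$ extensions by $jb$ edges, and all of these have $p_\pi>p_-^{jb+1}/x$. Thus $F(xp_-^{-jb-1})\geq2^jF(x)$, which gives the claim.

(ii) The paths with $p_\pi>1/x$ are the internal nodes of a finite tree whose leaves are the members of $\Lambda(x)$. Fewer than $F(x)$ of these nodes have two or more children. By (C2), a chain of nodes with one child contains fewer than $b$ nodes. Hence there are at most $2bF(x)$ internal nodes. Every path which is not an internal node has a prefix in $\Lambda(x)$, so
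\[
H(x)\leq2bF(x)+\sum_{\pi\in\Lambda(x)}Y^{\en(\pi)},\qquad Y^u:=\sum_{\pi'\text{ starting at }u}p_{\pi'}=\E(T^u\mid L_1).
\]
Here $\|Y^u\|_2\leq\sqrt K$, and $Y^{\en(\pi)}$ is independent of the event $\pi\in\Lambda(x)$. This gives the bound for the mean. For the norm, split $\Lambda(n)$ according to the $\cO(\log n)$ possible lengths and apply (\ref{split}) to each part.
\end{proof}

\begin{lmm}\label{var-h}
We have $\Var(h)\gtrsim\nu^2$, and hence $\sigma_n^2\gtrsim n\nu^2$.
\end{lmm}

\begin{proof}
Fix letters with probabilities $p_+$ and $p_-$, and an integer $\ell$. Let $E_+$ and $E_-$ be the events that all edges of the first $\ell$ levels carry the first and the second of these letters, respectively. Set $f(x):=\sum_{|\pi|=\ell}\E F^{\en(\pi)}(x)$. If $np_-^\ell>1$, then $F(n)=\sum_{|\pi|=\ell}F^{\en(\pi)}(np_\pi)$, and therefore
\[
\E F(n)\leq f(np_+^\ell)=\E(F(n)\mid E_+).
\]
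By (\ref{FhH}) and Lemma~\ref{front}, there are positive constants $C_1,C_2,C_3$ independent of $\ell$ such that for large $n$,
\[
\E(h\mid E_+)\geq C_1f(np_+^\ell),\qquad\E(h\mid E_-)\leq\ell M^\ell+C_2f(np_-^\ell)\leq C_3(p_-/p_+)^{\beta\ell}f(np_+^\ell).
\]
In the last step we used that $f(np_-^\ell)\to\infty$. Fix $\ell$ with $C_3(p_-/p_+)^{\beta\ell}\leq C_1/2$. The two conditional means then differ by at least $C_1\E F(n)/2$, while $\Prob(E_\pm)$ are positive constants. Thus $\sqrt{\Var(h)}\gtrsim\E F(n)\gtrsim\E H(n)\geq\E h$, and so
\[
\nu\lesssim\|h\|_2\leq\sqrt{\Var(h)}+\E h\lesssim\sqrt{\Var(h)}.\qedhere
\]
\end{proof}

\paragraph{The Remainder.} We next show that $R$ is small compared with $\sigma_n$.

\begin{lmm}\label{rem}
There is an $\eta>0$ such that $\|R\|_2\lesssim n^{1/2-\eta}\nu$.
\end{lmm}

\begin{proof}
By Lemma~\ref{hoeff}, $\|R\|_2\lesssim n\|U\|_2$, where $U:=\sum_{\pi\text{ open}}e^{-np_\pi/4}$. Set $\lambda:=(\log n)^2/n$, let ${\mathcal D}$ be the set of cells with $p_-/n<p_c\leq\lambda$, and let
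\[
U_{\mathcal D}:=\sum_{c\in{\mathcal D}}\one_c(L_1)\one_c(L_2),\qquad F_{\mathcal D}:=\sum_{c\in{\mathcal D}}\one_c(L_1)\leq H(n)/p_-.
\]
There are $n^{\cO(1)}$ paths with $p_\pi>\lambda$, so these contribute at most $1/n$ to $U$. The paths with $1/n<p_\pi\leq\lambda$ contribute at most $U_{\mathcal D}$. The others contribute at most the sum of $T^{\en(\pi)}$ over the open paths $\pi\in\Lambda(n)$, and each such $\pi$ is counted by $U_{\mathcal D}$. Splitting by length and using (\ref{split}), we obtain
\begin{equation}\label{U}
\|U\|_2\lesssim\frac1n+\|U_{\mathcal D}\|_2\log n,\qquad\text{where}\qquad\E U_{\mathcal D}^2=\sum_{c,c'\in{\mathcal D}}\Prob(c\cap c')^2.
\end{equation}

Let $j:=\lfloor\epsilon\log n\rfloor$. Call a pair $c=(\pi,w)$, $c'=(\pi',w')$ {\it far} if $\pi'$ has more than $j$ edges outside $\pi$, and {\it near} otherwise. A far pair has $\Prob(c\cap c')\leq\lambda p_+^j$. By Lemma~\ref{front}, the far pairs therefore contribute at most
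\[
\lambda p_+^j\,\E F_{\mathcal D}^2\lesssim(\log n)^4p_+^j\,\nu^2/n.
\]

Now fix $c$, and let $k\asymp\log n$ bound the lengths of the cells in ${\mathcal D}$. A cell $c'$ which intersects $c$ is determined by its length, the positions of its edges outside $\pi$, and the edge and letter chosen at each of these positions. So the number of such $c'$ forming a near pair with $c$ is at most
\[
(k+1)\sum_{i\leq j}\binom ki(MA)^i,
\]
which is $\cO(n^{\beta/2})$ if $\epsilon>0$ is fixed small enough. Hence the near pairs contribute
\[
\cO\Big(n^{\beta/2}\sum_{c\in{\mathcal D}}p_c^2\Big)=\cO\big(n^{\beta/2}\lambda\,\E F(n)\big)=\cO\big((\log n)^2n^{-\beta/2}\,\nu^2/n\big).
\]
The last step holds because $F(n)\gtrsim n^\beta$ implies $\E F(n)\lesssim n^{-\beta}\nu^2$. Inserting both estimates into (\ref{U}) proves the lemma.
\end{proof}

\paragraph{A Hypercontractive Inequality.} To apply (\ref{BE}), we need the ratio of an $L^3$-norm to an $L^2$-norm to be smaller than $n^{1/6}$. This is exactly the ratio for the indicator of a single cell of probability $1/n$, so we have to gain over that case. We start with one level of the graph. Set
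\[
r:=p_-/p_+,\qquad\vartheta:=\big(1-(1-p_+)r^4\big)^{1/6}<1.
\]

\begin{lmm}\label{one-level}
Let $(X_e)$ be finitely many independent letters. Suppose that each $f_e:{\mathcal A}\to[0,\infty)$ attains its maximum at a letter of probability $p_+$ and satisfies $\min f_e\geq r\max f_e$. Then
\[
\Big\|\sum_ep_{X_e}^{1/6}f_e(X_e)\Big\|_3\leq\vartheta\,\Big\|\sum_ef_e(X_e)\Big\|_2.
\]
\end{lmm}

\begin{proof}
Let $Y:=\sum_ef_e(X_e)$. We may assume that $Y$ is not identically zero, so that $\min Y\geq r\max Y>0$. The variable $g:=f_e(X_e)-\min f_e$ satisfies $p_+\max g\leq\E g\leq(1-r)\E f_e(X_e)$. Using $\E g^2\leq(\max g)\,\E g$, we get
\begin{equation}\label{var-f}
p_+\Var\big(f_e(X_e)\big)\leq(1-p_+)(1-r)^2\big(\E f_e(X_e)\big)^2.
\end{equation}

Fix $e$ and a letter $\alpha$, and write $p:=p_\alpha$. Let $\mu$ and $V$ be the mean and variance of $Y-f_e(X_e)$, and let $y:=\mu+f_e(\alpha)=\E(Y\mid X_e=\alpha)$. Summing (\ref{var-f}) over the other indices gives
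\[
pV\leq(1-p)(1-r)^2\mu^2\leq(1-p)y^2.
\]
Every letter $\alpha'$ satisfies $\mu+f_e(\alpha')\geq(1-r)\mu+ry$. Also, $y\geq r\|Y\|_2$. Therefore
\begin{align*}
\E Y^2&\geq V+py^2+(1-p)\big((1-r)^2\mu^2+r^2y^2\big)\\
&\geq V+py^2+pV+(1-p_+)r^4\,\E Y^2.
\end{align*}
Consequently,
\[
\frac{p(y^2+V)^2}{y^2}=py^2+2pV+\frac{pV^2}{y^2}\leq py^2+2pV+(1-p)V\leq\vartheta^6\,\E Y^2.
\]
In other words,
\[
\sqrt{p_\alpha}\;\E(Y^2\mid X_e=\alpha)\leq\vartheta^3\|Y\|_2\,\E(Y\mid X_e=\alpha).
\]
Multiplying by $p_\alpha f_e(\alpha)$ and summing over $e$ and $\alpha$ yields
\[
\E\Big(Y^2\sum_ep_{X_e}^{1/2}f_e(X_e)\Big)\leq\vartheta^3\|Y\|_2^3.
\]
Finally, H\"older's inequality gives $\big(\sum_ep_{X_e}^{1/6}f_e(X_e)\big)^3\leq Y^2\sum_ep_{X_e}^{1/2}f_e(X_e)$.
\end{proof}

We pass to several levels by the tensorization argument which goes back to Bonami \cite{Bo}. For the usual $(2,3)$-hypercontractive inequalities for biased variables, see \cite{MoODOl}.

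\begin{pro}\label{hyper}
There is a $\gamma\in[0,1/6)$, depending only on the letter probabilities, such that for every graded graph, every $k\geq0$ and every $x>0$,
\[
\Big\|\sum_{|\pi|=k}p_\pi^\gamma\,\psi(xp_\pi)\Big\|_3\leq\Big\|\sum_{|\pi|=k}\psi(xp_\pi)\Big\|_2.
\]
\end{pro}

\begin{proof}
Define $\gamma$ by $p_-^{1/6-\gamma}=\vartheta$. Then $0\leq\gamma<1/6$, since $p_-\leq\vartheta^6<1$. Moreover, $p_\alpha^\gamma\leq p_\alpha^{1/6}/\vartheta$ for all $\alpha$. For $0\leq t\leq k$, let $\pi[t]$ be the prefix of $\pi$ of length $t$, and set
\[
Q_t:=\sum_{|\pi|=k}p_{\pi[t]}^\gamma\,\psi(xp_\pi).
\]

Fix $t\geq 1$ and all letters outside level $t$, and let $X_e$ be the letter on the edge $e$ of level $t$. Because the graph is graded, every path of length $k$ has exactly one edge of level $t$. Hence
\[
Q_{t-1}=\sum_ef_e(X_e),\qquad Q_t=\sum_ep_{X_e}^\gamma f_e(X_e),
\]
where $f_e$ is a non-negative combination of functions $\alpha\mapsto\psi(yp_\alpha)$ with $y>0$. As $\psi$ is non-decreasing and $\psi(ru)\geq r\psi(u)$, Lemma~\ref{one-level} applies. It shows that the $L^3$-norm of $Q_t$ over level $t$ is at most the $L^2$-norm of $Q_{t-1}$ over level $t$.

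Let $B_t$ be obtained from $Q_t$ by taking first the $L^3$-norm over the levels $1,\ldots,t$ and then the $L^2$-norm over the levels $t+1,\ldots,k$. Writing the innermost norm first, we have
\[
B_t\leq\Big\|\,\big\|\,\|Q_{t-1}\|_{L^2(t)}\big\|_{L^3(<t)}\Big\|_{L^2(>t)}\leq\Big\|\,\big\|\,\|Q_{t-1}\|_{L^3(<t)}\big\|_{L^2(t)}\Big\|_{L^2(>t)}=B_{t-1},
\]
where the second step is Minkowski's integral inequality. Thus $B_k\leq B_0$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} in the non-uniform case]
Let $j:=\lfloor\epsilon\log n\rfloor$. Write $h=h'+h''$, where $h''$ collects the terms $a_1(p_\pi)$ for which $\pi$ extends a member of $\Lambda(n)$ by more than $j$ edges. Then
\[
0\leq h''\leq\sum_{\pi\in\Lambda(n)}\E\Big(\sum_{l>j}Z_l^{\en(\pi)}\,\Big|\,L_1\Big).
\]
Splitting by length, (\ref{split}) and Lemma~\ref{decay} give $\|h''\|_2\lesssim\theta^j\nu\log n$.

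The paths occurring in $h'$ have $p_\pi\geq p_-^{j+1}/n$, and their lengths are bounded by some $k=\cO(\log n)$. Hence
\[
0\leq h'\leq\big(np_-^{-j-1}\big)^\gamma\sum_{l\leq k}\sum_{|\pi|=l}p_\pi^\gamma\,\psi(np_\pi).
\]
By Proposition~\ref{hyper}, each inner sum has $L^3$-norm at most $\|H(n)\|_2$. Lemma~\ref{front} then gives
\[
\|h'\|_3\lesssim n^\gamma p_-^{-j\gamma}(\log n)^2\,\nu.
\]
Since $\gamma<1/6$, we can fix $\epsilon>0$ and then $\eta>0$ so small that Lemma~\ref{rem} holds with this $\eta$ and
\[
\|h'\|_3\lesssim n^{1/6-\eta}\nu,\qquad\|h''\|_2\lesssim n^{-\eta}\nu.
\]

By Lemma~\ref{var-h}, $\Var(h')\gtrsim\nu^2$. So (\ref{BE}) shows that $S':=\sum_ih'(L_i)$ satisfies $\Delta(S')\lesssim n^{-3\eta}$. Finally,
\[
\sqrt{\Var(S_n-S')}\leq\sqrt n\,\|h''\|_2+\|R\|_2\lesssim n^{1/2-\eta}\nu\lesssim n^{-\eta}\sigma_n,
\]
and (\ref{perturb}) completes the proof.
\end{proof}

\section{Examples and Counterexamples}\label{ex}

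In this section, we first apply Theorem~\ref{main} to self-similar graphs and then construct the two examples of Theorem~\ref{counter}.

\paragraph{Self-Similar Graphs.} The criterion $I(q)<1$ comes from a second moment computation of a kind familiar in oriented percolation; see, e.g., Cox and Durrett \cite{CoDu}.

\begin{proof}[Proof of Corollary~\ref{self-sim}]
Cutting two paths with the same end at their common vertices shows that $\sum_kW_k=\sum_{j\geq0}I(q)^j$. If $I(q)\geq1$, then $\E S_n^2\geq\sum_k\E Z_k^2\geq\sum_kW_k=\infty$.

Now let $I(q)<1$. The pairs consisting of the same edge twice contribute $Mq$ to $I(q)$, so $Mq<1$. By (\ref{last}),
\[
\sum_k\E Z_k^2\leq\sum_k\sum_{t\leq k}W_t(Mq)^{2(k-t)}<\infty.
\]
Thus $\|Z_l\|_2<1$ for some $l$. Since $\|Z_{k+l}\|_2\leq\|Z_k\|_2\|Z_l\|_2$ by (\ref{split}), we get $\|S_2\|_2\leq\sum_k\|Z_k\|_2<\infty$. By self-similarity this is (C3), and (C2) holds with $b=1$.
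\end{proof}

In the grid ${\mathbb N}^2$, the number of unordered pairs of paths of length $k\geq2$ which meet only at their two ends is the Catalan number $\frac1k\binom{2k-2}{k-1}$; see \cite{Po}. Hence, for $q\leq1/2$,
\[
I(q)=2q+2\sum_{k\geq2}\frac1k\binom{2k-2}{k-1}q^{2k}=1+2q(1-q)-\sqrt{1-4q^2}.
\]
This gives (\ref{grid}). In particular, the size is asymptotically normal for every uniform alphabet with $A\geq3$.

\begin{Rem}
Condition (C3) is also easy to check for many irregular graphs. In a graded graph with outdegrees at most $M$, we have $\E(Z_1^v)^2\leq Mq+M(M-1)q^2$. By (\ref{split}), (C3) holds whenever this bound is less than $1$. For trees with outdegrees at most $M$, comparison with the $M$-ary tree shows that $Mq<1$ suffices.
\end{Rem}

\paragraph{Failure without a Uniform Bound.} In the first example, most of the variance comes from a part of the graph which the G-trie is unlikely to reach.

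\begin{proof}[Proof of Theorem~\ref{counter}-(i)]
Here $q=1/4$. Let $\Gamma_s$ consist of a chain of $s\geq1$ triple edges followed by a ternary tree. In $\Gamma_s$, the variable $Z_k$ with $k\leq s$ is a product of $k$ independent ${\rm Bin}(3,1/4)$ variables, so $\E Z_k^2=(9/8)^k$. The ternary tree has $\E S_2^2<\infty$, and $\E S_2(\Gamma_s)=4$. Hence, uniformly in $s$,
\[
\E S_2(\Gamma_s)^2\asymp\Var\big(S_2(\Gamma_s)\big)\asymp(9/8)^s.
\]

Fix an infinite ray from the root of the ternary tree. Given integers $\ell_1<\ell_2<\cdots$ with $\ell_j>j$, choose a vertex $v_j$ with $|v_j|=\ell_j$ which is not on the ray but whose parent is. Let $s_j$ be the least integer with $4^{-\ell_j}(9/8)^{s_j}\geq4^{-j}$. We obtain $G$ by replacing the subtree at $v_j$ by $\Gamma_{s_j}$ for every $j$. This graph is graded and all its outdegrees are $3$. The variances are finite, since
\[
\|S_2(G)\|_2\lesssim1+\sum_j2^{-\ell_j}\|S_2(\Gamma_{s_j})\|_2\lesssim1+\sum_j2^{-j}.
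\]

We choose the $\ell_j$ inductively. Let $G'$ be the graph after the first $j-1$ replacements. It satisfies (C3), because only finitely many non-isomorphic graphs occur among the $G'_v$. By Proposition~\ref{var-unif} and (\ref{mz}), $\Var(S_n(G'))=o(n^2)$. Choose $n_j\geq j+2$ with $\Var(S_{n_j}(G'))\leq8^{-j}n_j^2$. Then choose $\ell_j$ so large that $n_j^2(3/4)^{\ell_j}\leq1/j$.

Now let $n=n_j$. The graphs $G$ and $G'$ coincide up to level $\ell_j$. With probability at least $1-1/j$, no two keys agree on any path of length $\ell_j$, and in that case the two G-tries are equal. By Chebyshev's inequality, $S_n(G)$ lies within $6^{-j/2}n$ of a constant with probability tending to $1$.

On the other hand, condition on all letters outside $G_{v_j}$. The probability that exactly one pair of keys agrees on the path to $v_j$ is
\[
\binom n24^{-\ell_j}\prod_{i=1}^{n-2}\big(1-i4^{-\ell_j}\big)\gtrsim n^24^{-\ell_j}.
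\]
On this event, the conditional variance of $S_n(G)$ equals $\Var(S_2(\Gamma_{s_j}))$. Thus $\sigma_n^2\gtrsim4^{-j}n^2$. So, along the sequence $(n_j)$, the size concentrates in an interval of length $o(\sigma_n)$, and $\Delta(S_n)$ does not tend to $0$.
\end{proof}

\paragraph{Failure without a Grading.} In the second example, the variance of the linear part is carried by rare keys. A similar effect is known for sums of random exponentials \cite{BeBoMo}. We use the inequality of von Bahr and Esseen \cite{BaEs}: independent centered variables satisfy $\E|\sum_iX_i|^s\leq2\sum_i\E|X_i|^s$ for $1\leq s\leq2$.

\begin{proof}[Proof of Theorem~\ref{counter}-(ii)]
Let the two letters have probabilities $1-\epsilon$ and $\epsilon$. Given $u\in(0,1)$ and $m\geq1$, we build a {\it block} as follows. From the entrance, a path of $\lfloor\epsilon^{-1}\log(1/u)\rfloor$ edges leads to a fork. From the fork there are two routes to the exit. One is a single edge. The other is a path of $\lfloor\epsilon^{-1}\log2\rfloor$ edges followed by $m$ parallel edges. Let $G$ be an infinite chain of such blocks, each exit being the next entrance. Then (C2) holds.

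Summing over the paths from the entrance to the exit of one block, define
\[
X(\tau):=\sum_\pi p_\pi^\tau,\qquad\tilde X:=\sum_{\pi\text{ open}}p_\pi^{-1/4}.
\]
We claim that the parameters can be chosen so that
\begin{equation}\label{three}
\|X(1/4)\|_2>1,\qquad\|X(1/12)\|_{3/2}<1,\qquad\|\tilde X\|_2<1.
\end{equation}

Let $\epsilon\to0$, and consider a path of $\lfloor\epsilon^{-1}\log(1/u)\rfloor$ edges. For $\tau>0$, the bounded variable $p_\pi^\tau$ converges in law to $u^\tau$ times a Bernoulli$(u)$ variable. The first two moments of $\one\{\pi\text{ open}\}p_\pi^{-1/4}$ are $(\sum_\alpha p_\alpha^{7/4})^{|\pi|}\to u^{7/4}$ and $(\sum_\alpha p_\alpha^{3/2})^{|\pi|}\to u^{3/2}$. The same holds for the second long path with $1/2$ in place of $u$. For a single edge, both variables tend to $1$ in $L^2$. With $B:=2^{-3/4}m$ and $s\in\{3/2,2\}$, it follows that
\begin{align*}
\|X(3/4-1/s)\|_s&\to u^{3/4}\phi_s,&\phi_s&:=\big(1/2+(2^{-1/s}+B)^s\big)^{1/s},\\
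\|\tilde X\|_2&\to u^{3/4}\tilde\phi,&\tilde\phi&:=(1+B+B^2)^{1/2}.
\end{align*}
As $m\to\infty$, the differences $\phi_2-B$, $\phi_{3/2}-B$ and $\tilde\phi-B$ tend to $2^{-1/2}$, $2^{-2/3}$ and $1/2$, respectively. Hence we can fix $m$ and then $u$ with $\phi_2>u^{-3/4}>\max\{\phi_{3/2},\tilde\phi\}$. Now (\ref{three}) holds for a small $\epsilon$, which we also fix.

Different blocks are independent, and a path in $G$ crosses some blocks completely and at most two partially. So the last two inequalities in (\ref{three}) and a geometric series give
\begin{equation}\label{finite}
\Big\|\sum_\pi p_\pi^{1/12}\Big\|_{3/2}<\infty,\qquad\sup_v\Big\|\sum_{\pi\text{ open, starting at }v}p_\pi^{-1/4}\Big\|_2<\infty.
\end{equation}
The second bound implies (C3). By the first inequality in (\ref{three}) and continuity, there is a $\tau>1/4$ with $\|X(\tau)\|_2>1$. For this $\tau$,
\begin{equation}\label{infinite}
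\Big\|\sum_\pi p_\pi^\tau\Big\|_2\geq\sup_j\|X(\tau)\|_2^j=\infty.
\end{equation}

Apply Lemma~\ref{hoeff} to the set of all cells, and write $h_n$ for $h$. Since $a_1(p)\leq(np)^{1/12}$ and $e^{-np/4}\lesssim(np)^{-1/4}$, (\ref{finite}) gives $\|h_n\|_{3/2}\lesssim n^{1/12}$ and $\|R\|_2\lesssim n^{3/4}$. By the von Bahr--Esseen inequality,
\[
\E|S_n-\E S_n|\lesssim n^{2/3}n^{1/12}+n^{3/4}\lesssim n^{3/4}.
\]

Suppose that $\Delta(S_n)\to0$. Then $\sigma_n\lesssim\E|S_n-\E S_n|\lesssim n^{3/4}$. As $n\Var(h_n)\leq\sigma_n^2$ and $\E h_n\lesssim n^{1/12}$, we get $\|h_n\|_2\lesssim n^{1/4}$. Now $a_1(p)\gtrsim1$ for $1/(2n)<p\leq1/n$, and the number of paths with $p_\pi>1/4$ is bounded. Therefore
\[
\Big\|\sum_\pi p_\pi^\tau\Big\|_2\lesssim1+\sum_{j\geq2}2^{-j\tau}\|h_{2^j}\|_2<\infty,
\]
which contradicts (\ref{infinite}).
\end{proof}

\section{Conclusion}\label{con}

We studied the question of Fuchs and Yu about the size of G-tries over general acyclic graphs. The size is asymptotically normal for all graded graphs with uniform branching and a uniform second moment bound. For self-similar graded graphs with outdegree at least two, it is asymptotically normal whenever its variance is finite. Neither the grading nor the uniformity of the second moment bound can be omitted.

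Some questions remain. Condition (C2) cannot simply be deleted, since for a finite graph the size is constant with probability tending to $1$. However, we do not know whether it can be weakened, in the non-uniform case too, to the requirement that every vertex has an outgoing edge. Our counterexample without a grading uses very unequal letter probabilities, and we do not know whether (C1) is needed in the uniform case. We have not tried to optimize the exponent $\delta$. Finally, it would be interesting to find the limit law when the mean is finite and the variance is infinite, as happens for the grid ${\mathbb N}^2$ with $q_*\leq q<1/2$.

\begin{thebibliography}{99}

\bibitem{BaEs} B. von Bahr and C.-G. Esseen (1965). Inequalities for the $r$th absolute moment of a sum of random variables, $1\leq r\leq2$, {\it Ann. Math. Statist.}, {\bf 36}, 299--303.

\bibitem{BeBoMo} G. Ben Arous, L. V. Bogachev and S. A. Molchanov (2005). Limit theorems for sums of random exponentials, {\it Probab. Theory Related Fields}, {\bf 132}, 579--612.

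\bibitem{Bo} A. Bonami (1970). \'Etude des coefficients de Fourier des fonctions de $L^p(G)$, {\it Ann. Inst. Fourier}, {\bf 20}, 335--402.

\bibitem{CoDu} J. T. Cox and R. Durrett (1983). Oriented percolation in dimensions $d\geq4$: bounds and asymptotic formulas, {\it Math. Proc. Cambridge Philos. Soc.}, {\bf 93}, 151--162.

\bibitem{EfSt} B. Efron and C. Stein (1981). The jackknife estimate of variance, {\it Ann. Statist.}, {\bf 9}, 586--596.

\bibitem{FuYu} M. Fuchs and T.-C. Yu (2021). Asymptotic normality for the size of graph tries built from M-ary tree labelings, arXiv:2101.09871.

\bibitem{HeBr} C. C. Heyde and B. M. Brown (1970). On the departure from normality of a certain class of martingales, {\it Ann. Math. Statist.}, {\bf 41}, 2161--2165.

\bibitem{Ho} W. Hoeffding (1948). A class of statistics with asymptotically normal distribution, {\it Ann. Math. Statist.}, {\bf 19}, 293--325.

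\bibitem{Ja} P. Jacquet (2014). Trie structure for graph sequences, in {\it Proceedings of the 25th International Conference on Probabilistic, Combinatorial and Asymptotic Methods for the Analysis of Algorithms (AofA'14)}.

\bibitem{JaMa} P. Jacquet and A. Magner (2015). Variance of size in regular graph tries, in {\it Proceedings of the Twelfth Workshop on Analytic Algorithmics and Combinatorics (ANALCO)}, SIAM.

\bibitem{JaRe} P. Jacquet and M. R\'egnier (1988). Normal limiting distribution of the size of tries, in {\it Performance '87}, North-Holland, 209--223.

\bibitem{Jan} S. Janson (2020). Central limit theorems for additive functionals and fringe trees in tries, arXiv:2003.02725.

\bibitem{MoODOl} E. Mossel, R. O'Donnell and K. Oleszkiewicz (2010). Noise stability of functions with low influences: invariance and optimality, {\it Ann. of Math.}, {\bf 171}, 295--341.

\bibitem{NeRu} R. Neininger and L. R\"uschendorf (2004). A general limit theorem for recursive algorithms and combinatorial structures, {\it Ann. Appl. Probab.}, {\bf 14}, 378--418.

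\bibitem{Po} G. P\'olya (1969). On the number of certain lattice polygons, {\it J. Combin. Theory}, {\bf 6}, 102--105.

\end{thebibliography}

\end{document}
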